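\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\p}{\partial}
\newcommand{\dv}{\mathrm{div}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\qed}{\hfill$\square$\par}
\newtheorem{theorem}{Theorem}

\title{An elementary existence proof for a two species\\
hyperbolic-parabolic model of tissue growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two cell populations pushed by a common pressure form a system in which the
total density diffuses while each species is only transported. Gwiazda, Perthame
and \'Swierczewska-Gwiazda constructed weak solutions in every dimension, vacuum
included, by means of an Aronson-B\'enilan estimate. Later proofs rely on
vanishing viscosity and on an energy identity for the limit.

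We give a short proof which uses no theory of parabolic or transport equations.
The system is replaced by an ordinary differential equation on a grid, chosen so
that the total density solves the discrete porous medium equation exactly. Two
estimates and an integration by parts in time are then enough to pass to the
limit. The initial data need no regularity, and the exponent is any $\gamma>1$.
We also show by an example that the sign condition on the exchange rates, which
is tacit in the original theorem, cannot be omitted.
\end{abstract}

\noindent\makebox[1in]{\hrulefill}

\section*{Introduction}

In mechanical models of living tissues, cells move down the gradient of a
pressure which also limits their division \cite{ByDr,PQV}. For two populations
with the same mobility, this leads to the system
\begin{equation}\label{eq1}
\p_t n_i-\dv[n_i\nabla p]=r_i:=n_1F_i(p)+n_2G_i(p),
\qquad x\in\R^d,\ t>0,\quad i=1,2,
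\end{equation}
with
\begin{equation}\label{eq2}
n=n_1+n_2,\qquad p=n^\gamma,\qquad \gamma>1 .
\end{equation}
Let $P_H>0$ be the homeostatic pressure. We take rates $F_i,G_i$ which are
Lipschitz continuous on $[0,P_H]$, we set $F=F_1+F_2$ and $G=G_1+G_2$, and we
assume
\begin{equation}\label{as1}
F(P_H)\le0,\qquad G(P_H)\le 0,
\end{equation}
\begin{equation}\label{as2}
G_1\ge0\quad\text{and}\quad F_2\ge0\qquad\text{on }[0,P_H].
\end{equation}
For the initial data we only require
\begin{equation}\label{as3}
n_1^0,\ n_2^0\ge0,\qquad n^0:=n_1^0+n_2^0\in L^1(\R^d),\qquad
(n^0)^\gamma\le P_H .
\end{equation}

Conditions \eqref{as1} and \eqref{as3} are contained in the hypotheses of the
existence theorem of Gwiazda, Perthame and \'Swierczewska-Gwiazda
\cite[Theorem 3]{GPS}. Condition \eqref{as2} says that a species cannot be
removed from a place where it is absent. It is not displayed in the arXiv text of
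\cite{GPS}, but the nonnegativity of $n_1$ and $n_2$, which it ensures, is used
there throughout, in the form $n_i/n\le1$ for $i=1,2$. Subsequent works assume it
explicitly \cite{PX,Ja,HMS}. We prove in the Appendix that the theorem is false
if this condition is simply left out, even when $n_1$ and $n_2$ are allowed to
change sign.

The difficulty of the problem lies in the product $n_i\nabla p$, for which the
natural bounds give only weak convergence of both factors. Existence was obtained
without vacuum in \cite{BHIM} and in one dimension in \cite{CFSS}. In \cite{GPS},
strong compactness of $\nabla p$ comes from an Aronson-B\'enilan estimate, which
needs further conditions on $\gamma$, on $F-G$ and on $\Delta p^0$. Price and Xu
\cite{PX} found the simplest proof known to us, in which the compact quantity is
$\nabla n^{\gamma+1}$; see also \cite{LX,Da}. They solve a viscous system in a
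bounded domain by linear parabolic theory and the Leray-Schauder theorem. They
remove the viscosity with an entropy estimate, a bound on the time derivative,
the Lions-Aubin lemma and a chain rule for weak solutions. The whole space calls
for a further step. Jacobs \cite{Ja} treats general pressure laws by vanishing
viscosity, convex duality and an energy dissipation relation, and Makida and
Murakawa \cite{MM} allow different drifts. Among discrete approximations, the
finite volume scheme of \cite{HJ} for a related system leads to measure-valued
solutions. The time discretization of \cite{HMS} leads to weak solutions, and is
itself solved through a viscous regularization.

\medskip

Our approximation is an ordinary differential equation, posed directly in the
whole space and depending on a single parameter. Set
\[
\Phi(s)=\frac{\gamma}{\gamma+1}s^{\gamma+1},\qquad u=\Phi(n),\qquad
c_i=\frac{n_i}{n}\quad(c_i=0\text{ where }n=0),
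\]
so that $n_i\nabla p=c_i\nabla u$. For $h>0$ and
$e\in E:=\{\pm e_1,\dots,\pm e_d\}$, define
\[
D_ev(x)=\frac{v(x+he)-v(x)}{h},\qquad
\nabla_hv=(D_{e_1}v,\dots,D_{e_d}v),\qquad
\Delta_hv=\frac1h\sum_{e\in E}D_ev .
\]
Let $X_h$ be the closed subspace of $L^1(\R^d)$ made of the functions which are
constant on each cube $h(k+[0,1)^d)$, $k\in\Z^d$. With $a_\pm=\max(\pm a,0)$, we
solve in $X_h$
\begin{equation}\label{scheme}
\p_tn_i^h=\sum_{e\in E}D_{-e}\big[c_i^h\,(D_eu^h)_-\big]+r_i^h,\qquad i=1,2,
\end{equation}
starting from the averages of $n_i^0$ on the cubes. Here $n^h,p^h,u^h,c_i^h$ and
$r_i^h$ are computed from $(n_1^h,n_2^h)$ by the formulas above. Thus cells leave
a cube for each neighbor where $u^h$ is lower, and the outgoing flux has the
composition of the cube which they leave.

We write $Q=(0,\infty)\times\R^d$, $Q_T=(0,T)\times\R^d$ and
$n_H=P_H^{1/\gamma}$. We denote by $M$ the maximum of
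$|F_1|+|F_2|+|G_1|+|G_2|$ on $[0,P_H]$.

\begin{theorem}[A priori estimates]\label{th:estimates}
Assume \eqref{as1}--\eqref{as3}. For each $h>0$, the system \eqref{scheme} has a
solution $n_1^h,n_2^h\in C^1([0,\infty);X_h)$ such that
\begin{equation}\label{est1}
n_i^h\ge0,\qquad n^h\le n_H,\qquad
\int_{\R^d}n^h(t)\le e^{Mt}\int_{\R^d}n^0 .
\end{equation}
For all $T>0$, there is a constant $C(T)$, independent of $h$, such that
\begin{equation}\label{est2}
\iint_{Q_T}\Big(|\nabla_hp^h|^2+|\nabla_hu^h|^2+t\,|\p_tu^h|^2\Big)\le C(T).
\end{equation}
\end{theorem}

These bounds give strong convergence of the discrete gradients.

\begin{theorem}[Compactness]\label{th:compactness}
Along a sequence $h\to0$, $n^h$ converges a.e.\ in $Q$ to a function $n$. The
functions $p=n^\gamma$ and $u=\Phi(n)$ satisfy $\nabla p\in L^2(Q_T)$ for all
$T$ and $\nabla u=n\nabla p$. Moreover,
\begin{equation}\label{strong}
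D_eu^h\to e\cdot\nabla u\quad\text{strongly in }L^2_\loc(Q),\qquad e\in E .
\end{equation}
\end{theorem}

The main result follows by passing to the limit in \eqref{scheme}.

\begin{theorem}[Existence of weak solutions]\label{th:existence}
Let $d\ge1$, $\gamma>1$, and assume \eqref{as1}--\eqref{as3}. There are
nonnegative functions $n_1,n_2,p\in L^\infty(Q)$ such that \eqref{eq2} holds
a.e.,
\[
p\le P_H,\qquad n\in L^\infty(0,T;L^1(\R^d)),\qquad \nabla p\in L^2(Q_T)
\qquad\text{for all }T>0,
\]
and, for $i=1,2$ and all $\psi\in C^1_c(\R\times\R^d)$,
\begin{equation}\label{weak}
\iint_Q\Big[-n_i\p_t\psi+n_i\nabla p\cdot\nabla\psi
-\big(n_1F_i(p)+n_2G_i(p)\big)\psi\Big]=\int_{\R^d}n_i^0\,\psi(0).
\end{equation}
\end{theorem}

Test functions which vanish for $t\ge T$ give the formulation of \cite{GPS} on
any interval $(0,T)$. The assumptions made there on the second moment and the
entropy of $n^0$, on $\nabla p^0$ and $\Delta p^0$, on $F-G$ near $p=0$, and the
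restriction $\gamma>2-4/d$, are not needed.

\medskip

The reason for the choice \eqref{scheme} appears when the two equations are
added. We have $c_1^h+c_2^h=1$ except where $n^h=0$, and there $(D_eu^h)_-=0$.
Since $(D_eu^h)_-(x-he)=(D_{-e}u^h)_+(x)$, the transport terms add up to
$h^{-1}\sum_e[(D_{-e}u^h)_+-(D_eu^h)_-]=\Delta_hu^h$. Hence
\begin{equation}\label{eqn}
\p_tn^h-\Delta_hu^h=r^h:=n_1^hF(p^h)+n_2^hG(p^h).
\end{equation}
The upwinding leaves no error term in this equation, and the estimate
\eqref{est2} and the compactness are read from it alone. The only discrete
calculus that we need is
\begin{equation}\label{ibp}
\int w\,D_ev=\int v\,D_{-e}w,\qquad
\int w\,\Delta_hv=-\int\nabla_hw\cdot\nabla_hv,
\end{equation}
together with $D_e(wv)=w\,D_ev+v(\cdot+he)\,D_ew$. The identities \eqref{ibp}
follow from a change of variable whenever one function is integrable and the
other is bounded. They do not require $v$ or $w$ to be constant on the cubes.

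Several ingredients are borrowed. The unknown $u$ and the multipliers $\p_tu^h$
and $u^h-u$ are those of \cite{PX}. The flux is written as $c_i\nabla u$ in
\cite{Ja}. Both estimates in \eqref{est2}, including the weight $t$, are discrete
forms of classical bounds for the porous medium equation \cite{Vbook}. Upwinding
mass fractions along the total flux goes back to Larrouturou \cite{La}, and Huang
and Ruan \cite{HR} use it, with another total flux, in a structure-preserving
scheme for the present model. Our contribution is the observation that, with
\eqref{scheme}, these ingredients give a complete proof whose only other tools
are Picard iteration, weak compactness and the compact embedding of $BV$ in
$L^1$.

The next three sections prove the three theorems in turn. The Appendix is
independent of them.

\section{Proof of Theorem \ref{th:estimates}}

In this section $h$ is fixed and we drop the superscript $h$.

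\medskip
\noindent{\em First step. Solving the differential equation.}
Write \eqref{scheme} as $N'=A(N)$ for $N=(n_1,n_2)$. The initial value $N^0$
belongs to the closed convex set
\[
K=\{N\in X_h^2:\ n_1\ge0,\ n_2\ge0,\ n_1+n_2\le n_H\}.
\]
The map $A:K\to X_h^2$ is Lipschitz continuous. This is clear for the reaction
terms. The flux $c_i(D_eu)_-$ at $x$ is $h^{-1}$ times the value at
$(n_1(x),n_2(x),n(x+he))$ of the function
\[
(a_1,a_2,b)\mapsto\frac{a_i}{a}\big(\Phi(a)-\Phi(b)\big)_+,\qquad a=a_1+a_2 .
\]
This function is continuous and vanishes for $a\le b$. For $0\le b<a\le n_H$, its
partial derivatives are bounded by
$\Phi(a)/a+\Phi'(n_H)\le(\gamma+1)P_H$. So it is Lipschitz continuous, vacuum
included.

Next, $S(N):=N+\tau A(N)$ maps $K$ into $K$ when $\tau>0$ is small enough.
Indeed, the incoming fluxes are nonnegative, the outgoing ones satisfy
$c_i(D_eu)_-\le c_iu/h\le P_Hn_i/h$, and $r_i\ge-Mn_i$ by \eqref{as2}. Therefore
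\[
S_i(N)\ge\big[1-\tau(2dP_Hh^{-2}+M)\big]n_i\ge0 .
\]
Also $\Delta_hu\le2dh^{-2}(\Phi(n_H)-\Phi(n))$, and $r\le C(P_H-p)$ by
\eqref{as1} and the Lipschitz continuity of $F$ and $G$. Thus
$\Delta_hu+r\le C_h(n_H-n)$ and, if $\tau C_h\le1$,
\[
S_1(N)+S_2(N)=n+\tau(\Delta_hu+r)\le n_H .
\]

We conclude by a classical device \cite[Chapter I]{Br}. The Cauchy problem is
equivalent to
\[
N(t)=e^{-t/\tau}N^0+\int_0^t\frac{e^{-(t-s)/\tau}}{\tau}\,S(N(s))\,ds .
\]
For $N\in C([0,T];K)$, the right-hand side is an average of elements of $K$, so
it lies in $K$. As $S$ is Lipschitz continuous on $K$, the Picard iterates
converge in $C([0,T];K)$ for every $T$. This gives a global $C^1$ solution with
values in $K$. Integrating \eqref{eqn} and using $|r|\le Mn$ completes
\eqref{est1}. In particular, $\int p(t)\le n_H^{\gamma-1}\int n(t)\le C(T)$ on
$[0,T]$.

Since $X_h$ embeds in $L^\infty$, and $\Phi$ and $s\mapsto s^\gamma$ are $C^1$,
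the functions $u$ and $p$ also belong to $C^1([0,\infty);X_h)$. This justifies
the computations which follow.

\medskip
\noindent{\em Second step. Space differences.}
For $0\le a\le b$, the Cauchy-Schwarz inequality gives
\[
(b^\gamma-a^\gamma)^2
\le\int_a^b\gamma s^{\gamma}\,ds\int_a^b\gamma s^{\gamma-2}\,ds
=\frac{\gamma}{\gamma-1}\big(\Phi(b)-\Phi(a)\big)
\big(b^{\gamma-1}-a^{\gamma-1}\big).
\]
Hence $\gamma\nabla_hu\cdot\nabla_h(n^{\gamma-1})\ge(\gamma-1)|\nabla_hp|^2$.
Multiplying \eqref{eqn} by $\gamma n^{\gamma-1}$ and using \eqref{ibp}, we get
\[
\frac{d}{dt}\int p+(\gamma-1)\int|\nabla_hp|^2\le\gamma M\int p .
\]
This bounds the first term in \eqref{est2}. It also bounds the second, because
$\Phi'(s)=s\,(s^\gamma)'$ implies $|\nabla_hu|\le n_H|\nabla_hp|$.

\medskip
\noindent{\em Third step. Time derivative.}
Multiplying \eqref{eqn} by $2\p_tu=2\gamma p\,\p_tn$, we get
\[
2\gamma\int p\,|\p_tn|^2+\frac{d}{dt}\int|\nabla_hu|^2
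=2\gamma\int p\,r\,\p_tn\le\gamma\int p\,|\p_tn|^2+\gamma\int p\,r^2 .
\]
Since $|\p_tu|^2\le\gamma^2P_H\,p\,|\p_tn|^2$ and $|r|\le Mn_H$, it follows that
\[
\frac1{\gamma P_H}\int|\p_tu|^2+\frac{d}{dt}\int|\nabla_hu|^2\le C(T).
\]
We multiply by $t$ and integrate over $(0,T)$ to obtain
\[
\frac1{\gamma P_H}\iint_{Q_T}t\,|\p_tu|^2\le\iint_{Q_T}|\nabla_hu|^2+C(T).
\]
The right-hand side is bounded by the second step. \qed

\section{Proof of Theorem \ref{th:compactness}}

\noindent{\em First step. Convergence of the total density.}
On the face between a cube $q$ and $q+he_k$, the jump of $u^h(t)$ contributes
$\int_q|D_{e_k}u^h(t)|$ to the total variation. By \eqref{est1} and \eqref{est2},
the family $(u^h)_{h\le1}$ is therefore bounded in $BV_\loc(Q)$. Along a
sequence $h\to0$, it converges a.e.\ to a function $u$. Then
$n^h\to n:=\Phi^{-1}(u)$ and $p^h\to p:=n^\gamma$ a.e. All these functions are
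uniformly bounded, so they also converge in $L^2$ on bounded subsets of $Q$.

The bounds \eqref{est2} now give
\[
\nabla_hp^h\rightharpoonup\nabla p,\quad
\nabla_hu^h\rightharpoonup\nabla u\quad\text{in }L^2(Q_T),\qquad
\p_tu^h\rightharpoonup\p_tu\quad\text{in }L^2_\loc(Q),
\]
where the limits are identified by moving the differences and the derivative onto
a test function. Since $u=\frac{\gamma}{\gamma+1}p^{1+1/\gamma}$ is a $C^1$
function of $p$, we have $\nabla u=n\nabla p$. The difference quotients
$\nabla_hu$ of the fixed function $u$ converge strongly to $\nabla u$ in
$L^2(Q_T)$. Thus $v^h:=u^h-u$ satisfies
\begin{equation}\label{vh}
v^h\to0,\qquad \p_tv^h\rightharpoonup0,\qquad \nabla_hv^h\rightharpoonup0
\qquad\text{in }L^2_\loc(Q).
\end{equation}

\medskip
\noindent{\em Second step. Strong convergence of the gradient.}
Let $0\le\theta\in C_c^\infty(Q)$. Equation \eqref{eqn} holds pointwise. We
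multiply it by $\theta v^h$, use \eqref{ibp} in space and integrate by parts in
time:
\[
\iint\theta\,\nabla_hu^h\cdot\nabla_hv^h
=\iint n^h\,\p_t(\theta v^h)+\iint r^h\,\theta v^h
-\sum_{k=1}^d\iint v^h(t,x+he_k)\,D_{e_k}\theta\;D_{e_k}u^h .
\]
The first term on the right tends to $0$, because $n^h$ converges strongly and
$\p_t(\theta v^h)\rightharpoonup0$ in $L^2$ on the support of $\theta$. The other
terms tend to $0$ because $v^h\to0$ strongly, while its factors are bounded in
$L^2$ and supported in a fixed compact subset of $Q$. By \eqref{vh} and the
strong convergence of $\nabla_hu$, we also have
$\iint\theta\,\nabla_hu\cdot\nabla_hv^h\to0$. Subtracting, we find
\[
\iint\theta\,|\nabla_hv^h|^2\to0 .
\]
This proves \eqref{strong} for $e=e_k$. The case $e=-e_k$ follows from
$D_{-e_k}u^h(t,x)=-D_{e_k}u^h(t,x-he_k)$ and the continuity of translations in
$L^2$. \qed

\medskip

The last step is an elementary case of the div-curl argument \cite{Mu}. It does
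not use the equation satisfied by the limit, and this is why no energy identity
or chain rule has to be proved for weak solutions.

\section{Proof of Theorem \ref{th:existence}}

Since $0\le c_i^h\le1$, we may assume that $c_i^h\rightharpoonup\bar c_i$
weakly-$*$ in $L^\infty(Q)$. As $n^h$ and $p^h$ are bounded and converge a.e.,
we have, weakly-$*$,
\[
n_i^h=c_i^hn^h\rightharpoonup n_i:=\bar c_i\,n,\qquad
r_i^h\rightharpoonup n_1F_i(p)+n_2G_i(p).
\]
In particular $n_i\ge0$ and $n_1+n_2=n$. The stated bounds follow from
\eqref{est1}, Fatou's lemma and Theorem~\ref{th:compactness}.

Let $\psi\in C^1_c(\R\times\R^d)$. By \eqref{scheme} and \eqref{ibp},
\[
\iint_Q\Big[-n_i^h\p_t\psi-c_i^h\sum_{e\in E}(D_eu^h)_-\,D_e\psi
-r_i^h\psi\Big]=\int_{\R^d}n_i^h(0)\,\psi(0).
\]
The averages $n_i^h(0)$ converge to $n_i^0$ in $L^1$, so only the flux term
remains to be treated. The functions $D_eu^h$ are bounded in $L^2(Q_T)$. Hence
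\eqref{strong} implies their convergence in $L^1$ on every bounded subset of $Q$,
up to $t=0$. Also $D_e\psi\to e\cdot\nabla\psi$ uniformly, with supports in a
fixed bounded set. Grouping $e_k$ with $-e_k$, we obtain
\[
-\sum_{e\in E}(D_eu^h)_-\,D_e\psi\ \longrightarrow\
\sum_{k=1}^d\big[(\p_ku)_+-(\p_ku)_-\big]\p_k\psi=\nabla u\cdot\nabla\psi
\qquad\text{strongly in }L^1(Q).
\]
The flux term therefore converges to $\iint_Q\bar c_i\nabla u\cdot\nabla\psi$.
Finally $\bar c_i\nabla u=\bar c_i\,n\nabla p=n_i\nabla p$, which gives
\eqref{weak}. \qed

\section{Conclusion and perspectives}

Weak solutions of \eqref{eq1}--\eqref{eq2} have been obtained as limits of an
ordinary differential equation. Vacuum needs no separate treatment, because the
discrete flux is Lipschitz continuous there. The behavior at infinity needs none
either, because the compactness argument is local. The proof also shows that the
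semi-discrete scheme \eqref{scheme} converges, along subsequences, to weak
solutions.

The number of species plays no role. The same proof applies to finitely many
species and a Lipschitz reaction matrix, provided that the off-diagonal entries
are nonnegative and the total growth rate due to each species is nonpositive at
$P_H$.

We do not recover the bounds on $\Delta p$ of \cite{GPS}, which are of interest
beyond the question of existence. Nor does the method give uniqueness or strong
convergence of the individual densities. Different mobilities are out of its
reach, since the fluxes then no longer add up to a gradient.

\appendix
\section{The sign condition cannot be omitted}

Take $d=1$, any $\gamma>1$, $P_H=1$, and
\begin{equation}\label{example}
F_1=p-2,\quad F_2=2-2p,\quad G_1=-1,\quad G_2=1,\qquad
n_1^0=0,\quad n_2^0=e^{-x^2}.
\end{equation}
Then $F=-p$, $G=0$, the quotient $|F-G|^2/p^{1/\gamma}$ is bounded on $(0,1]$,
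and $n^0$ and $p^0$ are Gaussians. All the hypotheses displayed in \cite{GPS} are
thus satisfied, while \eqref{as2} is not.

\begin{theorem}[Nonexistence without the sign condition]\label{th:blowup}
For the data \eqref{example} and $T$ large enough, the system
\eqref{eq1}--\eqref{eq2} has no weak solution on $(0,T)$ with
$n_1,n_2\in L^\infty(Q_T)$ of arbitrary sign, $n\ge0$ and $\p_xp\in L^2(Q_T)$.
\end{theorem}

The proof uses two classical facts.

\smallskip
\noindent(a) {\em Comparison} \cite[Chapter 6]{Vbook}. Let $v\ge0$ be a bounded
weak supersolution of $\p_tv=\p_{xx}\Phi(v)$, with $\p_x\Phi(v)\in L^2$ and
initial value $v^0$. If $B$ is a translate of a Barenblatt solution with
$B(0)\le v^0$, then $B\le v$. This is the comparison principle on a bounded
interval containing the support of $B$.

\smallskip
\noindent(b) {\em Renormalization} \cite{DPL}. Let $b$ and $\p_xb$ belong to
$L^1_\loc([0,T)\times\R)$, and let $\rho$ and $g$ be bounded. If
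$\p_t\rho+\p_x(b\rho)=g$ with initial value $0$, then
$\p_t\rho_++\p_x(b\rho_+)=g\,\mathbf 1_{\{\rho>0\}}$ with initial value $0$.

\medskip
\noindent{\bf Proof.} Suppose that such a solution exists, with $T>1$. With
$u=\Phi(n)$, the sum of the two equations is
\begin{equation}\label{sum}
\p_tn-\p_{xx}u=-n_1p .
\end{equation}

\noindent{\em First step. Positivity of $n$.}
The right-hand side of \eqref{sum} is at least $-\lambda n$ for some
$\lambda\ge0$. Hence $e^{\lambda t}n$ is a supersolution as in (a), in the time
variable $\int_0^te^{-\gamma\lambda s}ds$. We may place below $n^0$ a Barenblatt
profile of small mass with any given center. It follows that $n$ is bounded away
from $0$ on bounded subsets of $Q_T$.

\medskip
\noindent{\em Second step. Regularity of $p$.}
Extend $n$ by $n^0$ for $t<0$. Then $\p_tn-\p_{xx}u=f$ in
$\Omega=(-1,T)\times\R$, with $f$ bounded. The averages
$n_\sigma,u_\sigma,f_\sigma$ over $(t,t+\sigma)$ satisfy the same linear
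equation. As $\Phi$ is increasing and Lipschitz continuous on the range of $n$,
we have $\p_tn_\sigma\,\p_tu_\sigma\ge\kappa|\p_tu_\sigma|^2$ with $\kappa>0$
independent of $\sigma$. For $\theta\in C_c^\infty(\Omega)$ and $\sigma$ small,
the test function $\theta^2\p_tu_\sigma$ gives
\[
\kappa\iint\theta^2|\p_tu_\sigma|^2\le
\iint\Big[\theta\,\p_t\theta\,|\p_xu_\sigma|^2
+\theta\,\p_tu_\sigma\,\big(\theta f_\sigma-2\p_x\theta\,\p_xu_\sigma\big)\Big].
\]
By Young's inequality and the limit $\sigma\to0$, we get
$\p_tu\in L^2_\loc(\Omega)$. By the first step, $n$ and $p$ are locally smooth
functions of $u$. Thus $\p_tn$ and $\p_{xx}u=\p_tn-f$ belong to
$L^2_\loc(\Omega)$, and $\p_{xx}p\in L^1_\loc(\Omega)$.

\medskip
\noindent{\em Third step. The first density is negative.}
Write $L\rho=\p_t\rho-\p_x(\rho\,\p_xp)$. By \eqref{example}, the function
$z=n+n_1$ satisfies $Lz=-z$. The function
$\rho=z-e^{-t}n=n_1+(1-e^{-t})n$ vanishes initially and, since $n_1\le\rho$,
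\[
L\rho=-\rho+e^{-t}p\,n_1\le(e^{-t}p-1)\rho .
\]
By the second step, (b) applies with $b=-\p_xp$ and gives $L\rho_+\le C\rho_+$.
We test this inequality with a cutoff $\chi(x/R)$. The flux term is
$O(R^{-1/2})$, because $\rho$ is bounded and $\p_xp\in L^2(Q_T)$. Gronwall's
lemma and the limit $R\to\infty$ yield $\rho_+=0$, that is,
$-n_1\ge(1-e^{-t})n$.

\medskip
\noindent{\em Fourth step. Blow-up.}
We now know from \eqref{sum} that $\p_tn-\p_{xx}u\ge(1-e^{-t})n^{\gamma+1}$, and
we conclude by Kaplan's method \cite{Ka}. The weight
$\phi(x)=1/(2\pi\cosh(x/2))$ has integral $1$ and satisfies $\phi''\ge-\phi/4$.
The function $y(t)=\int n(t)\phi$ is Lipschitz continuous by \eqref{sum}. The
first step now applies with $\lambda=0$, so $y(1)\ge y_*$ for a constant $y_*>0$
which depends neither on $T$ nor on the solution. For $t\ge1$, we use
$1-e^{-t}\ge1/2$, $u\le n^{\gamma+1}$ and Jensen's inequality to find
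\[
y'\ge\Big(\frac12-\frac14\Big)\int n^{\gamma+1}\phi\ge\frac14\,y^{\gamma+1}.
\]
Hence $(y^{-\gamma})'\le-\gamma/4$ on $(1,T)$, which forces
$T\le1+4/(\gamma y_*^\gamma)$. \qed

\end{document}
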